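\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kinetics of nucleation under the slow growth of embryos: the exact tail, the cascade of peaks and the number of droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nucleation is considered for droplets whose mass grows as $t^\alpha$ with $0<\alpha<1$. The existing description joins a first iteration to a tail with fitted constants and has been checked numerically on short intervals. Here asymptotically exact results are proved for both standard types of external conditions. For the decay of a metastable state a closed formula gives the total number of droplets, with an absolute error that vanishes as $\alpha\to0$. Under dynamic conditions the tail of the spectrum is found for every $\alpha$, with its amplitude $\sin(\pi\alpha)/(\pi\alpha)$ and its first correction. For $\alpha=1-\epsilon$ close to one the spectrum has at least $(1+o(1))\ln(1/\epsilon)/(4\epsilon)$ separated peaks, and laws for their positions and populations are obtained.
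\end{abstract}

\section{Introduction}

The outcome of a first order phase transition is decided by a competition. Metastability produces embryos of the new phase, and the growing embryos remove the metastability. We use the language of condensation: supercritical embryos are called droplets and the mother phase is called vapor.

The competition depends on the law of growth $\nu\sim t^\alpha$, where $\nu$ is the number of molecules in a droplet of age $t$. In the free molecular regime ($\alpha=3$) and the diffusion regime ($\alpha=3/2$) the oldest droplets consume the vapor like an avalanche, and nucleation is confined to one short period. Such situations are described in \cite{Ksmooth,FN,COP}.

For slow growth, $0<\alpha<1$, this mechanism is absent. Kurasov \cite{K} formulated the evolution equations for two types of external conditions: the decay of a metastable state, and dynamic conditions, in which metastability is supplied at a constant rate. He approximated the spectrum by one iteration started from the solvable case $\alpha=0$ or $\alpha=1$. Under dynamic conditions he attached to the head of the spectrum a tail with the heuristically derived exponent $-\alpha$, and fitted its amplitude and shift. The errors were evaluated numerically, up to the rescaled time $z=10$ for decay and $z=70$ for dynamic conditions.

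We know of no later treatment of these equations for $0<\alpha<1$. Repeated nucleation is known in models where large droplets stop consuming vapor, because they reach a limit size \cite{Klim} or are removed \cite{NPSV}. Those studies use approximate, formal and numerical methods. Rigorous long-time results exist for Lifshitz--Slyozov equations with nucleation \cite{CHY,CL}, which have other laws of growth and nucleation.

We obtain three results for the equations of \cite{K}.
\begin{itemize}
\item In the situation of decay the total number of droplets is $\Gamma(2+1/\alpha)^{\alpha/(1+\alpha)}+o(1)$ as $\alpha\to0$. The first iteration accounts for a vanishing fraction of this number.
\item Under dynamic conditions the tail is determined for every $0<\alpha<1$ without fitted constants. The number of droplets is given with an absolute error that tends to zero in time.
\item The picture of one head followed by a monotone tail fails for $\alpha$ close to one. Nucleation stops and then resumes in a cascade of peaks, although no droplet is removed or stops growing. The number of peaks is unbounded as $\alpha\to1$.
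\end{itemize}

All statements concern the model equations (\ref{dec}) and (\ref{dyn}) below. They apply to a real system as long as the assumptions of \cite{K} hold: an exponential approximation for the nucleation rate, a fixed law of growth and, under dynamic conditions, a linear source. No numerical calculation is used.

\section{Evolution equations}

Let $z$ be the time and $f(x)$ the rate of nucleation at the moment $x$. The size of a droplet is fixed by its age $z-x$, so $f$ is also the spectrum. Let $G$ be the amount of substance in the droplets. The equation of decay is
\begin{equation}\label{dec}
G(z)=\int_0^z (z-x)^\alpha f(x)\,dx,\qquad f=e^{-G},
\end{equation}
and the equation for dynamic conditions is
\begin{equation}\label{dyn}
G(z)=\int_{-\infty}^z (z-x)^\alpha f(x)\,dx,\qquad f=e^{z-G}.
\end{equation}
The amplitude $f_*$ of the nucleation rate and the intensity $b$ of the source have been removed by taking as the new time $f_*^{1/(1+\alpha)}z$ in (\ref{dec}) and $bz+\ln(f_*b^{-1-\alpha})$ in (\ref{dyn}). In both cases $N(z)$ denotes the integral of $f$ up to $z$, that is, the number of droplets.

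Both equations have a unique continuous nonnegative solution $G$, because $e^{-G}$ is Lipschitz for $G\ge0$. For (\ref{dyn}), the iterations started from $G_0=0$ satisfy
\begin{equation}\label{iter}
|G_i-G_{i-1}|\le \Gamma(1+\alpha)^i e^{iz}/(i!)^{1+\alpha},
\end{equation}
and the same bound holds for the difference of two solutions. Put $k(t)=\alpha t^{\alpha-1}$ for $t>0$ and $k(t)=0$ otherwise. The relations $G^{(j+1)}=k*f^{(j)}$ show successively that the solution of (\ref{dyn}) is smooth and that all derivatives of $G$ are $O(e^z)$ as $z\to-\infty$.

Below $\gamma$ is Euler's constant, $\psi=\Gamma'/\Gamma$, and $C$ denotes various positive constants. The sign $\sim$ means that the ratio tends to one.

\section{Decay of metastable state}

{\bf Reduction to a differential equation}

It was observed in \cite{K} that under slow growth almost all droplets contain nearly equal amounts of substance. This observation can be turned into a two-sided bound valid at all times. Let $Y$ solve
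$$
Y'=\exp(-z^\alpha Y),\qquad Y(0)=0,
$$
and put $\delta=\pi^2\alpha/6$.

\medskip\noindent
{\bf Statement 1.} {\it For all $0<\alpha<1$ and $z\ge0$,
$$
Y\le N\le Y+\delta,\qquad |\ln (f/Y')|\le\delta z^\alpha .
$$}

\noindent{\it Proof.}
Since $G'=\alpha\int_0^z(z-x)^{\alpha-1}f\,dx>0$, the spectrum decreases. Hence $G'\ge z^\alpha f$, or $(e^G)'\ge z^\alpha$. Therefore $1/f\ge1+z^{1+\alpha}/(1+\alpha)\ge z$, and
\begin{equation}\label{equal}
0\le N-z^{-\alpha}G=\int_0^z\Big[1-\Big(1-\frac xz\Big)^\alpha\Big]f\,dx
\le-\alpha\int_0^1\frac{\ln(1-t)}t\,dt=\delta .
\end{equation}
Thus $N'\ge\exp(-z^\alpha N)$ and $(N-\delta)'\le\exp(-z^\alpha(N-\delta))$. The comparison theorem for scalar differential equations gives the first claim. Together with (\ref{equal}) it gives $|G-z^\alpha Y|\le\delta z^\alpha$, which is the second. $\square$

\bigskip
{\bf The total number of droplets}

\medskip\noindent
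{\bf Statement 2.} {\it As $\alpha\to0$,
\begin{equation}\label{total}
N(\infty)=\Gamma\Big(2+\frac1\alpha\Big)^{\alpha/(1+\alpha)}+O(\alpha^{1/3})
=\frac1e\Big(\frac1\alpha+\frac12\ln\frac{2\pi}\alpha+1\Big)+O(\alpha^{1/3}).
\end{equation}
Uniformly for $1\le z\le e^{1/\alpha}$ one has $N(z)=z^{-\alpha}\ln z+O(\ln(1/\alpha))$.}

\medskip\noindent{\it Proof.}
By Statement 1 it is enough to consider $Y$. For $z\le Z$ we have $Y'\ge\exp(-Z^\alpha Y)$, and integration gives
\begin{equation}\label{low}
Y(Z)\ge Z^{-\alpha}\ln(1+Z^{1+\alpha}).
\end{equation}
The function $\bar Y=z^{-\alpha}\ln z+\ln(1/\alpha)$ increases on $[1,e^{1/\alpha}]$, and $Y(1)\le1\le\bar Y(1)$ for small $\alpha$. Wherever $Y\ge\bar Y$ on this interval, we have $Y'\le\alpha/z$. Hence $Y\le\bar Y+1$ there. With (\ref{low}) this proves the last claim.

Put $m=Y(\infty)$ and $p=1+1/\alpha$. The number $m$ is finite, since $Y'\le\exp(-z^\alpha Y(1))$ for $z\ge1$. Taking $Z=e^{1/\alpha}$ in (\ref{low}) gives $m\ge p/e$. Introduce
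$$
s=mz^\alpha,\qquad \Pi=\exp\big(-z^\alpha(m-Y)\big).
$$
Then $0<\Pi\le1$, $\Pi\to1$ as $s\to\infty$, and differentiation gives the exact equation
\begin{equation}\label{Pi}
\frac{d\Pi}{ds}=J\,\frac{s^{p-1}e^{-s}}{\Gamma(p)}+\frac{\Pi\ln\Pi}{s},
\qquad J=\frac{\Gamma(p+1)}{(1+\alpha)m^p}.
\end{equation}
The factor after $J$ is a probability density with mean $p$ and variance $p$. The last term lies between $-1/(es)$ and $0$.

At $s=m$, that is at $z=1$, we have $\Pi\le e^{1-m}$. Integration of (\ref{Pi}) over $s\ge m$ therefore gives $J\ge1-e^{1-m}$. Integration over $|s-p|\le p^{2/3}$ and Chebyshev's inequality give
$$
1\ge J(1-p^{-1/3})-\frac1e\ln\frac{1+p^{-1/3}}{1-p^{-1/3}} .
$$
So $J=1+O(\alpha^{1/3})$ and $m=\Gamma(p+1)^{1/p}(1+O(\alpha^{4/3}))$. Stirling's formula now gives both expressions in (\ref{total}). $\square$

\medskip
The first expression in (\ref{total}) also happens to be exact at $\alpha=1$, where $G''=e^{-G}$ and $N(\infty)=\sqrt2$.

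By Statement 2, nucleation lasts until $\ln z\approx1/\alpha$. A check on $z\le10$ therefore sees only its beginning when $\alpha$ is small. The first iteration of \cite{K} is $G_1=\int_0^z(z-x)^\alpha(1+x)^{-1}dx$, and the estimate (\ref{equal}) applies to it as well. For $y=\ln z\ge1$ and $\delta\le1/2$ it gives
$$
G_1\ge(1+\alpha y)(y-\delta)\ge y-\delta+\alpha y^2/2 .
$$
Hence $\int_0^\infty e^{-G_1}dz=O(\alpha^{-1/2})$. This is only a fraction $O(\sqrt\alpha)$ of the true number of droplets.

\section{Dynamic conditions}

In this section $f$ solves (\ref{dyn}) and $u=\ln f=z-G$.

\bigskip
{\bf Asymptotics of the tail}

Put
$$
c=\frac{\sin\pi\alpha}{\pi\alpha},\qquad
\kappa=\alpha\ln c+\alpha^2\big(\gamma+\psi(-\alpha)\big).
$$

\noindent
{\bf Statement 3.} {\it For every fixed $0<\alpha<1$, as $z\to\infty$,
\begin{equation}\label{tail}
f(z)=\frac c{z^\alpha}\Big[1+\frac{\kappa-\alpha^2\ln z}{z}+O\Big(\frac{\ln^2z}{z^{3/2}}\Big)\Big],
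\end{equation}
\begin{equation}\label{number}
N(z)=\frac{z^{1-\alpha}}{\Gamma(1+\alpha)\Gamma(2-\alpha)}+O(z^{-\alpha}\ln z).
\end{equation}
Moreover $f'/f\sim-\alpha/z$, so the spectrum is eventually strictly decreasing.}

\medskip
This confirms the exponent proposed in \cite{K}. The amplitude is not free: it equals $2/\pi$ at $\alpha=1/2$ and tends to zero as $\alpha\to1$. No constant shift of a power law reproduces the logarithmic term. The absence of a constant term in (\ref{number}) shows that the surplus of droplets formed in the head is later compensated completely.

The main difficulty is to exclude persistent oscillations around the tail. We use an energy built from a representation of the memory by exponentials. This is a known device for fractional damping, see \cite{MP,SH}, and Lyapunov functionals for Volterra equations of this kind go back to Levin \cite{L}. Here the restoring force itself decays in time, and the additional estimates (\ref{three}) are needed. In the proof, constants may depend on $\alpha$, and inequalities are meant for large $z$.

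\medskip\noindent{\it Proof. Step 1: the equation for the deviation.}
Define
$$
\mathcal Lv=c\int_{-\infty}^z(z-x)^{-\alpha}v''(x)\,dx .
$$
The convolution of $ct^{-\alpha}$ with $k$ equals $1$ for $t>0$, and $u''=-k*f'$. Hence $\mathcal Lu=-e^u$.

Choose a smooth function $U$ equal to $u$ for $z\le1$ and to
$$
\ln c-\alpha\ln z+(\kappa-\alpha^2\ln z)/z
$$
for $z\ge2$. Put $F=e^U$. We claim that
\begin{equation}\label{res}
\mathcal LU=-F(1-\rho),\qquad\rho=O(z^{-2}\ln^2z).
\end{equation}
Write $U=\min(z,0)+V_0+V_1$, where $V_0=\ln c-\alpha\ln z$ for $z>0$ and $V_0=0$ otherwise. For $z>2$,
$$
c^{-1}\mathcal LU=-z^{-\alpha}+\frac{d^2}{dz^2}\int_{-\infty}^z(z-x)^{-\alpha}(V_0+V_1)\,dx .
$$
The identity
$$
\frac{d^2}{dz^2}\int_0^z(z-x)^{-\alpha}x^s\,dx=\frac{\Gamma(1-\alpha)\Gamma(1+s)}{\Gamma(s-\alpha)}z^{s-1-\alpha}
$$
and its derivative in $s$, both taken at $s=0$, show that $V_0$ contributes $-z^{-1-\alpha}(\kappa-\alpha^2\ln z)$.

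The function $V_1$ is integrable on $(-\infty,2]$, and $V_1^{(j)}=O(x^{-1-j}\ln x)$ for large $x$. Split it by a smooth cut-off located between $z/4$ and $z/2$. Differentiate the kernel in the left piece and the function in the right piece. Both contributions are $O(z^{-2-\alpha}\ln^2z)$, which proves (\ref{res}).

The deviation $w=u-U$ is smooth, vanishes for $z\le1$ and satisfies
\begin{equation}\label{w}
\mathcal Lw=-F(e^w-1+\rho).
\end{equation}

\noindent{\it Step 2: the energy.}
Let $d\mu=c\lambda^{\alpha-1}d\lambda/\Gamma(\alpha)$ on $\lambda>0$, so that $\int e^{-\lambda t}d\mu=ct^{-\alpha}$. Put
$$
q_\lambda(z)=\int_1^ze^{-\lambda(z-x)}w'(x)\,dx .
$$
Then $q_\lambda'=w'-\lambda q_\lambda$ and $\mathcal Lw=\int q_\lambda'\,d\mu$. Locally in $z$, both $q_\lambda$ and $q_\lambda'$ are $O(1/(1+\lambda))$, which justifies the differentiations below. Define
$$
K=\frac1{2F}\int\lambda q_\lambda^2\,d\mu,\qquad
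D=\frac1F\int (q_\lambda')^2d\mu,\qquad
H=\frac1F\int q_\lambda\,d\mu,
$$
$$
\Phi=e^w-1-w,\qquad E=\Phi+K .
$$
We have $w'\mathcal Lw=(FK)'+FD$ and $\mathcal Lw=(FH)'$. So (\ref{w}) gives
\begin{equation}\label{energy}
E'=-D-U'K-\rho w',\qquad H'=-U'H-(e^w-1+\rho).
\end{equation}

Put $\bar w=z^{-1}\int_1^z|w|\,dx$ and $R=(|w|+\bar w)/z$. We claim that for every $\eta>0$
\begin{equation}\label{three}
|w'|\le C(\sqrt D+R),\qquad
\frac Kz\le\eta D+C_\eta R^2,\qquad
\frac{|H|}z\le C\Big(\sqrt{K/z}+R\Big).
\end{equation}
Take $M\ge1$ and $\Lambda=M/z$. The measure $\mu([0,\Lambda])$ is comparable to $M^\alpha F$. Integration by parts gives $|q_\lambda|\le MzR$ for $\lambda\le\Lambda$. Averaging $w'=q_\lambda'+\lambda q_\lambda$ over $[0,\Lambda]$ with respect to $\mu$, we get
$$
|w'|\le CM^{-\alpha/2}\sqrt D+M^2R ,
$$
which contains the first inequality.

The region $\lambda\le\Lambda$ contributes at most $C_MzR^2$ to $K$. For $\lambda>\Lambda$ use $\lambda q_\lambda^2\le2(w'^2+q_\lambda'^2)/\lambda$. This region contributes at most
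$$
Cz(D+M^\alpha w'^2)/M\le CzD/M+C_MzR^2 .
$$
A large $M$ gives the second inequality.

For the third take $M=1$. The region $\lambda\le1/z$ contributes at most $CzR$ to $|H|$. By the Cauchy--Schwarz inequality the rest contributes at most $C\sqrt{zK}$, since $\int_{1/z}^\infty d\mu/\lambda\le CzF$.

\medskip\noindent{\it Step 3: the deviation is bounded.}
Let $W(z)=\sup_{x\le z}|w(x)|$. Then $R\le2W/z$, and $|w|\le1+\Phi\le1+E$. Since $U'<0$, relations (\ref{energy}) and (\ref{three}) give
$$
(FE)'=F(-D+U'\Phi-\rho w')\le CF(\rho^2+|\rho|R)\le Cz^{-2}\Big(1+\sup_{x\le z}FE\Big).
$$
By Gronwall's inequality $FE$ is bounded, so $W\le Cz^\alpha$. Next use $|U'|\le C/z$ and (\ref{three}) with small $\eta$:
$$
E'\le C(R^2+\rho^2)\le Cz^{\alpha-2}\Big(1+\sup_{x\le z}E\Big).
$$
The factor $z^{\alpha-2}$ is integrable because $\alpha<1$. Hence $E$ and $w$ are bounded, and in particular $w^2\le CE$.

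\medskip\noindent{\it Step 4: the deviation decays.}
As is usual for damped oscillators, add a cross term and put $X=E+5wH/z$. By (\ref{energy}),
$$
\Big(\frac{wH}z\Big)'=\frac{w'H}z-\frac{w(e^w-1+\rho)}z-\Big(U'+\frac1z\Big)\frac{wH}z .
$$
Use $w(e^w-1)\ge\Phi=E-K$, $|w|/z\le R$ and (\ref{three}). This gives
$$
X'\le-\frac D2-\frac{5E}z+C\Big(\frac Kz+R^2+\rho^2\Big)\le-\frac{5E}z+C(R^2+\rho^2).
$$
From $w^2\le CE$ and (\ref{three}) we also have
$$
|X-E|\le\frac E{10}+\frac{C\bar w^2}{z^2},\qquad R^2\le\frac{CE+2\bar w^2}{z^2}.
$$
Consequently
$$
(z^4X)'\le C(z^2\bar w^2+\ln^4z),\qquad w^2\le CX+C\bar w^2/z^2 .
$$
Apply this three times. From $\bar w=O(1)$ we get $w=O(z^{-1/2})$. Then $\bar w=O(z^{-1/2})$ gives $w=O(1/z)$. Finally $\bar w=O(z^{-1}\ln z)$ gives $w=O(z^{-3/2}\ln^2z)$, which is (\ref{tail}).

\medskip\noindent{\it Step 5: the derivative and the number of droplets.}
We have $w'=k*\mathcal Lw$, and (\ref{w}) now gives $\mathcal Lw=O(z^{-3/2-\alpha}\ln^2z)$. Let $0\le s\le1$. Then $\int|k(t+s)-k(t)|\,dt\le2$, and $|k(t+s)-k(t)|\le t^{\alpha-2}$ for $t>0$. Splitting the convolution at $x=z/2$ gives, uniformly in $s$,
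$$
w'(z+s)-w'(z)=O(z^{\alpha-2}+z^{-3/2})=o(1/z).
$$
For some such $s$ we have $w'(z+s)=w(z+1)-w(z)=o(1/z)$. Hence $w'=o(1/z)$ and $u'\sim-\alpha/z$.

Integration of (\ref{tail}) gives $N=cz^{1-\alpha}/(1-\alpha)+C_0+O(z^{-\alpha}\ln z)$ with some constant $C_0$. Then $G=k*N=z+C_0z^\alpha+O(\ln z)$. But $G=z-u=z+O(\ln z)$, so $C_0=0$. This is (\ref{number}). $\square$

\bigskip
{\bf The form of a single peak}

Statement 3 says nothing about the approach to the tail. We now describe it for $\alpha$ close to one. From here on
$$
\alpha=1-\epsilon,\qquad L=\ln(1/\epsilon),\qquad T=\epsilon^{-2},\qquad\epsilon\to0 .
$$
At $\alpha=1$, a case integrated in \cite{K}, the solution of (\ref{dyn}) is
$$
\varphi_0(t)=\frac{e^t}{(1+e^t/2)^2},\qquad\int\varphi_0\,dt=2 .
$$

\noindent
{\bf Statement 4.} {\it Let $\varphi=e^v$ satisfy
$$
v(t)=B(t)-\int_{-T}^t(t-x)^\alpha\varphi(x)\,dx,\qquad|t|\le T,
$$
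where $B\in C^1$, $|B(0)|\le\epsilon^3$ and $|B'-1|\le\epsilon^3$. Then, uniformly in $B$, we have $\varphi\le Ce^{-|t|/2}$, $\sup|\varphi-\varphi_0|\to0$ and
\begin{equation}\label{mass}
\int_{-T}^T\varphi\,dt=2\big[1+\epsilon\ln(2\pi e^{-\gamma})+o(\epsilon)\big].
\end{equation}}

\noindent{\it Proof.}
We have $|B-t|\le2\epsilon$, so $\varphi\le2e^t$. The iterations for $B-v$ obey (\ref{iter}) with an extra factor $2^i$. Each of them tends to the corresponding iteration for $\alpha=1$ by dominated convergence. Hence $\varphi\to\varphi_0$ locally uniformly.

Fix $t_0$ with $\int_{-\infty}^{t_0}\varphi_0>1.8$. Since $\alpha(2T)^{-\epsilon}\to1$, for small $\epsilon$ and $t_0\le t\le T$ we have
$$
v'=B'-\alpha\int_{-T}^t(t-x)^{-\epsilon}\varphi\,dx\le1.1-0.9\cdot1.8<-\tfrac12 .
$$
This proves the first two claims.

Now integrate $\varphi'=v'\varphi$ over $[-T,T]$:
$$
\varphi(T)-\varphi(-T)=\int B'\varphi\,dt-\frac\alpha2\iint|t-x|^{-\epsilon}\varphi(t)\varphi(x)\,dt\,dx .
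$$
Expand $|t-x|^{-\epsilon}$ to first order in $\epsilon$, using the exponential bound for domination. We get
$$
\int\varphi\,dt=2[1+\epsilon(1+\ell)+o(\epsilon)],\qquad
\ell=\frac14\iint\ln|t-x|\,\varphi_0(t)\varphi_0(x)\,dt\,dx .
$$
The function $\varphi_0/2$ is a logistic probability density. The difference of two independent variables with this density has the even density $(t/(e^t-1))''$. Two integrations by parts show that its absolute moment of order $s>1$ is $2(s-1)\Gamma(1+s)\zeta(s)$, where $\zeta$ is the Riemann function. The formula extends analytically to $s>-1$. Its logarithmic derivative at $s=0$ is $\ell=-1-\gamma+\ln2\pi$, which gives (\ref{mass}). $\square$

\bigskip
{\bf The cascade of peaks}

After the first peak $u\approx z-2z^{1-\epsilon}$, so the source eventually overtakes the consumption. What follows resembles the motion of a bouncing ball. Each peak reverses the slope of $u$, and the slowing growth of the old droplets turns $u$ upwards again. Treating every peak as a rescaled copy of the first one, driven by an effective source, is an idea used approximately in \cite{Klim} for droplets with a limit size. Here the errors are controlled over an unbounded number of peaks.

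\medskip\noindent
{\bf Statement 5.} {\it For all sufficiently small $\epsilon$ there are consecutive disjoint intervals $I_1,\dots,I_{n_*}$ and points $z_n\in I_n$, with
$$
n_*\sim\frac1{4\epsilon}\ln\frac1\epsilon ,
$$
which have the following properties. Here $N_n=\int_{I_n}f\,dz$.

(a) Every $I_n$ contains a local maximum of $f$ of height at least $e^{-2/\epsilon}/3$, while $f\le\exp(-1/(3\epsilon^2))$ between the intervals. After rescaling, the peaks tend to $\varphi_0$ uniformly in $n$.

(b) One has $z_1=0$, $N_1\to2$ and
$$
z_2\sim2\pi e^{-\gamma}\,2^{1/\epsilon},\qquad z_{n_*}\sim z_2 .
$$
For every fixed $n\ge2$,
$$
N_n\sim2\epsilon\,(n-2)!\,(2\epsilon L)^{n-2},\qquad
z_{n+1}-z_n\sim2\,(n-1)!\,(2\epsilon L)^{n-1}z_2 .
$$

(c) If $\epsilon n\to\sigma\in(0,\infty)$, then $N_{n+1}/N_n\to a$, where
$$
\int_0^a\frac{dr}{(1+r)\ln(1/r)}=2\sigma .
$$}

\noindent{\it Proof.}
All estimates are uniform in $n$. They may depend on an absolute constant $A$, which is fixed in Step 5 before $\epsilon$ is taken small. A quantity is called negligible if it is smaller than every power of $\epsilon$.

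\medskip\noindent{\it Step 1: definitions and the first peak.}
Start from $P_1(z)=z$ and $z_1=0$. Given $P_n$ and its zero $z_n$, put $b_n=P_n'(z_n)$ and introduce the local variables
\begin{equation}\label{local}
t=b_n(z-z_n)-(1+\alpha)\ln b_n,\qquad f=b_n^{1+\alpha}\varphi(t).
\end{equation}
Let $I_n$ be the interval $|t|\le T$. To the right of $I_n$ define
$$
P_{n+1}(z)=P_n(z)-\int_{I_n}(z-x)^\alpha f(x)\,dx .
$$
This function is convex and tends to $+\infty$. The functions $P_{n+1}''$ and $-P_{n+1}'''$ are positive and decreasing, and $u\le P_{n+1}$. We shall see that $P_{n+1}$ is negative at the right end of $I_n$. It then has a unique zero to the right of $I_n$, which is $z_{n+1}$.

Put $s_n=z_{n+1}-z_n$. For $n\ge2$ define
$$
g_n=P_n''(z_n),\qquad\tau_n=\frac{b_n}{g_n},\qquad Q_n=\frac{b_n^2}{g_n},\qquad a_n=2Q_n^{-\epsilon}-1,
$$
$$
r_n=\frac{s_n}{2\tau_n},\qquad\theta_n=\frac{\tau_n|P_n'''(z_n)|}{g_n}.
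$$
The construction is continued as long as $\ln Q_n\ge L^2$, and $n_*$ is the last such index.

Statement 4 applies on $I_1$, because $f\le e^z$ makes the contribution of $z<-T$ negligible. For $z\gg T$ we have $P_2=z-N_1z^\alpha(1+O(T/z))$, and similarly for the derivatives. By (\ref{mass}),
\begin{equation}\label{start}
z_2\sim2\pi e^{-\gamma}2^{1/\epsilon},\quad b_2\sim\epsilon,\quad g_2\sim\epsilon/z_2,\quad a_2\sim\epsilon L,\quad\theta_2\sim1 .
\end{equation}

\noindent{\it Step 2: the induction hypothesis.}
Suppose that $n\ge2$, that Statement 4 applies on $I_1,\dots,I_{n-1}$, and that $f\le e^{-T/3}$ between these intervals. Suppose also that $\ln Q_j\ge L^2$ for $2\le j\le n$, that
\begin{equation}\label{theta}
\theta_na_n^2\le A\epsilon ,
\end{equation}
and that for $2\le j<n$
\begin{gather}
a_j/2\le r_j\le4a_j,\qquad r_j=a_j+(1+a_j)(r_j^{-\epsilon}-1)+O(\epsilon),\label{r}\\
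N_js_j^{-\epsilon}=b_j(1+r_j+O(\epsilon)),\qquad b_{j+1}=b_j(r_j+O(\epsilon)),\label{b}\\
1-8A\epsilon/a_j\le g_{j+1}/g_j\le1+3\epsilon/a_j .\label{g}
\end{gather}
For $n=2$ the hypothesis follows from (\ref{start}).

We record its consequences. Put $y_j=\epsilon\ln Q_j\ge\epsilon L^2$. If $a_j\ge0.9\epsilon L$, then $a_j=2e^{-y_j}-1\le1-y_j$, and (\ref{r})--(\ref{g}) give $r_j=a_j+O(\epsilon L)$ and
\begin{equation}\label{Q}
\frac{\tau_{j+1}}{\tau_j}=r_j+O(\epsilon),\qquad
\frac{Q_{j+1}}{Q_j}=(r_j+O(\epsilon))^2,\qquad s_j\sim2\tau_{j+1}.
\end{equation}
Here $r_j+O(\epsilon)\le1-y_j/2$. So $b_j$, $\tau_j$ and $Q_j$ decrease, $a_j$ increases, and $y_{j+1}\le(1-\epsilon)y_j$. In particular the condition $a_j\ge0.9\epsilon L$ persists from $j=2$ on. Also
\begin{equation}\label{a}
a_{j+1}-a_j\sim2\epsilon(1+a_j)\ln\frac1{r_j+O(\epsilon)}=O(\epsilon L).
\end{equation}
It follows that $n\le2+L/\epsilon$ and $z_n\le e^{1/\epsilon}$. The first peak alone gives $g_n\ge\epsilon z_n^{-1-\epsilon}\ge e^{-2/\epsilon}$. Since $Q_n\ge1$, we get
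\begin{equation}\label{bb}
e^{-1/\epsilon}\le b_n\le1 .
\end{equation}

\noindent{\it Step 3: the peak on $I_n$.}
By (\ref{bb}), $I_n$ contains $z_n$ and lies within the distance $2T/b_n$ of it. By (\ref{start}) and (\ref{Q}), $b_ns_{n-1}\ge Q_n/2\ge e^{L^2}/2$. So the lengths of $I_{n-1}$ and $I_n$ are negligible in comparison with $s_{n-1}$. On $I_n$ we therefore have $P_n''\le2g_n$ and $|P_n'/b_n-1|\le4T/Q_n$, which is negligible. In particular $P_n\le-T/3$ at the left end of $I_n$.

The droplets born in the gaps between the intervals, or before $-T$, contribute to $u$ and to $u'/b_n$ at most $e^{-T/3+C/\epsilon}$, as long as $f\le e^{-T/3}$ in the gaps. At the right end of $I_{n-1}$, the function $P_n$ differs from $u$ only by such a contribution. Statement 4 then gives $P_n\le-T/3$ at that point too. By convexity, $u\le P_n\le-T/3$ in the whole gap between $I_{n-1}$ and $I_n$.

In the variables (\ref{local}), equation (\ref{dyn}) on $I_n$ now has the form required in Statement 4, with $B(0)$ and $B'-1$ negligible. Hence
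\begin{equation}\label{Nn}
N_n=2b_n^\alpha(1+O(\epsilon)),\qquad\max_{I_n}f\sim b_n^{1+\alpha}/2 ,
\end{equation}
and $P_{n+1}$ is negative at the right end of $I_n$.

\medskip\noindent{\it Step 4: the position of the next peak.}
Let $s=2r\tau_n$ with $a_n/2\le r\le4a_n$. On $[z_n,z_n+s]$ we have
$$
g_n(1-2r\theta_n)\le P_n''\le g_n ,
$$
and $r^2\theta_n\le16A\epsilon$ by (\ref{theta}). Therefore
$$
P_n(z_n+s)=b_ns(1+r+O(\epsilon)),\qquad P_n'(z_n+s)=b_n(1+2r+O(\epsilon)).
$$
Since $b_ns=2rQ_n$, the length of $I_n$ is negligible in comparison with $s$. The integral over $I_n$ in $P_{n+1}$ is thus $N_ns^\alpha$ up to a negligible relative error, and the same holds for its first three derivatives. With (\ref{Nn}) this gives
$$
\frac{P_{n+1}(z_n+s)}{b_ns}=1+r-(1+a_n)r^{-\epsilon}+O(\epsilon).
$$
At $r=a_n/2$ the right side is at most $-a_n/2+O(\epsilon)<0$. At $r=4a_n$ it is at least $3a_n-2.2\epsilon L+O(\epsilon)>0$. The zero lies between these values, which proves (\ref{r}) for $j=n$.

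The equality $P_{n+1}(z_{n+1})=0$ is the first relation in (\ref{b}). Subtracting the derivative $\alpha N_ns_n^{-\epsilon}$ from $P_n'(z_{n+1})$ gives the second. The new peak adds to the second derivative at most $3\epsilon b_n/s_n\le3\epsilon g_n/a_n$. Together with the bounds on $P_n''$ this gives (\ref{g}). So (\ref{Q}) and (\ref{a}) also hold for $j=n$.

\medskip\noindent{\it Step 5: the bound (\ref{theta}) is reproduced.}
Put $d_j=z_{n+1}-z_j\ge s_j$. By (\ref{b}), the peak with index $2\le j\le n$ contributes at most $3\epsilon b_j/d_j^2$ to $|P_{n+1}'''(z_{n+1})|$.

Suppose first that $a_n\le1/2$. Then
$$
|P_{n+1}'''(z_{n+1})|\le|P_n'''(z_n)|+\frac{3\epsilon b_n}{s_n^2}\le\frac{g_n^2}{b_n}\,\frac{(A+3)\epsilon}{a_n^2}.
$$
Both $r_n$ and $a_{n+1}$ equal $a_n+O(\epsilon L)$, and $a_n\ge0.9\epsilon L$. Hence $r_na_{n+1}^2/a_n^2=a_n+O(\epsilon L)$, and
$$
\theta_{n+1}a_{n+1}^2\le(1+o(1))\,\frac{r_na_{n+1}^2}{a_n^2}\,(A+3)\epsilon\le\Big(\frac12+o(1)\Big)(A+3)\epsilon .
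$$
This is less than $A\epsilon$ if $A>3$.

Suppose now that $a_n>1/2$. Take $A\ge200$ and $J=\lceil4/(A\epsilon)\rceil$. By (\ref{a}), $a_{j+1}-a_j\le6\epsilon$ whenever $a_j\ge1/4$. Going backwards from $n$, we find $a_j\ge1/3$ for all $n-J<j\le n$. For these indices (\ref{g}) and (\ref{r}) give
$$
g_j\le(1-24A\epsilon)^{-J}g_{n+1}\le e^{97}g_{n+1},\qquad b_j=\frac{g_js_j}{2r_j}\le3g_js_j .
$$
For $j<n$ we have $s_j/d_j^2\le1/d_{j+1}-1/d_j$, so
$$
\sum_{j\le n}\frac{s_j}{d_j^2}\le\frac2{s_n}\le\frac2{\tau_{n+1}}.
$$
The last $J$ peaks therefore contribute at most $18e^{97}\epsilon$ to $\theta_{n+1}$.

By (\ref{Q}), all older peaks lie at a distance at least $J\tau_{n+1}$ from $z_{n+1}$. The ratio of the absolute values of the third and second derivatives of $(z-x)^\alpha$ is $(1+\epsilon)/(z-x)$. So these peaks contribute at most $2/J\le A\epsilon/2$ to $\theta_{n+1}$. The choice $A=36e^{97}$ gives $\theta_{n+1}\le A\epsilon$. This completes the induction, and (a) follows from Step 3 and (\ref{bb}).

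\medskip\noindent{\it Step 6: solution of the recurrence.}
Since $y_{n+1}\le(1-\epsilon)y_n$, the sequence $y_n$ falls below $1/L$ within $O(\epsilon^{-1}\ln L)$ steps. Its steps are $O(\epsilon L)$, so the first such value is $\sim1/L$. For $\epsilon L^2\le y_n\le1/L$, relation (\ref{r}) gives $r_n=1-2y_n(1+o(1))$. Then (\ref{Q}) gives
$$
y_{n+1}=y_n\big[1-4\epsilon(1+o(1))\big].
$$
The descent to $\epsilon L^2$ takes $(1+o(1))\ln(1/(\epsilon L^3))/(4\epsilon)$ steps. Thus $n_*\sim L/(4\epsilon)$.

For fixed $n\ge2$, relation (\ref{g}) gives $g_n\sim\epsilon/z_2$. Suppose $b_n=\epsilon^{n-1+o(1)}$, which is true for $n=2$. Since $2z_2^{-\epsilon}=1+O(\epsilon)$, we get $a_n\sim(2n-3)\epsilon L$. Then (\ref{r}) gives $r_n\sim2(n-1)\epsilon L$, and by induction
$$
b_n\sim\epsilon\,(n-2)!\,(2\epsilon L)^{n-2}.
$$
The formulas in (b) follow from $N_n\sim2b_n$ and $s_n\sim2b_{n+1}z_2/\epsilon$. Also $z_{n_*}-z_2\le s_2+3n_*\tau_4=o(z_2)$.

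Finally, while $a_n$ stays away from $1$, relation (\ref{a}) reads
$$
a_{n+1}-a_n\sim2\epsilon(1+a_n)\ln(1/a_n).
$$
Divide by $(1+a_n)\ln(1/a_n)$ and sum over $n$. The left side becomes a Riemann sum, of mesh $O(\epsilon L)$, for the integral in (c). This integral diverges at $a=1$, so it defines $a<1$ for every $\sigma$, and $a_n\to a$. By (\ref{b}) and (\ref{Nn}), $N_{n+1}/N_n=a_n+o(1)$, which proves (c). $\square$

\medskip
The second peak appears only after a time of order $2^{1/(1-\alpha)}$. For $\alpha$ close to one this lies far beyond the intervals examined in \cite{K}, so the cascade could not be seen there. By Statement 3 the oscillations of $f$ end after a finite time for every fixed $\alpha<1$.

The number $n_*$ is a lower bound for the number of local maxima, since weaker oscillations may follow the cascade. We have not determined the smallest $\alpha$ at which a second maximum appears, and the remainders in (\ref{total}) and (\ref{tail}) are not claimed to be optimal.

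\end{document}
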